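\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection-\Alph{subsection}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Xh}{\widehat{X}}

\title{\bf The Mutual Information of Tensor Estimation\\ up to the Critical Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the asymptotic mutual information of order $p$ tensor estimation in Gaussian noise when the rank $r$ grows with the dimension $n$. For centered i.i.d.\ factors with finite variance, we prove that the rank-one formula holds for every $p\ge2$, every signal-to-noise ratio and all $r=o(n^{p-1})$, and that this range is optimal. The proof also covers symmetric tensors. For $p=2$ it settles the sublinear-rank conjecture for the spiked Wigner model, previously established for $r=o(\sqrt{\ln n})$ under additional hypotheses. For non-centered factors we obtain one formula in each window $n^{d-1}\ll r\ll n^{d}$: the layers of the tensor of order at most $d$ stop contributing.
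\end{abstract}

\section{Introduction}

In tensor estimation one observes a sum of $r$ rank-one tensors of order $p$ and side length proportional to $n$, corrupted by noise, and tries to recover it. In the Bayesian version the priors and the noise level are known. The mutual information between signal and data then determines the minimum mean-square error (MMSE) and the location of the phase transitions. Barbier, Macris and Miolane \cite{BMM} expressed its limit as a low dimensional variational problem for non-symmetric tensors of rank one. They treated $p=2,3$ and gave a recursion on the order. In applications, however, the rank is often large, and for $p\ge3$ it may exceed $n$.

In this paper we determine how far the rank-one formula extends. The model has about $nr$ unknowns and $n^p$ observations, so the critical scale is $r\asymp n^{p-1}$. We show that for centered priors the formula holds everywhere below this scale, and fails at it. For non-centered priors the tensor splits into layers of orders $1,\dots,p$, and we show that the layer of order $d$ drops out of the formula when $r$ passes $n^{d-1}$.

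Our method compares rank $r$ with rank one directly. The difference is controlled by the overlaps between one component of a posterior sample and the \emph{other} components of the signal. For $r\gg n$ the $r\times r$ overlap matrix has rank $O(n)$ and is far from any positive multiple of the identity. We prove instead that it concentrates against every family of $e^{o(nr)}$ test matrices of bounded norm. This is enough for $p=2$. For $p\ge3$ it rules out large overlaps, and the small ones are handled by observing that one component carries only $O(n)$ nats of information about all the others.

We now review earlier work. Rank-one formulas were proved in \cite{XXT,LM,Mio,Les,BMM}, among others. Fixed rank was treated in \cite{LM,LBM}, and for arbitrary orders and interactions by Chen, Mourrat and Xia \cite{CMX} and Rossetti and Reeves \cite{RR}. For order two, Reeves \cite{Ree} obtained a variational approximation over $r\times r$ matrices when $r=O(n^{a})$, $a<1/20$. Using the replica method, Pourkamali, Barbier and Macris \cite{PBM} predicted that the spiked Wigner model of sublinear rank obeys the rank-one formula; see \cite{HK} for rotationally invariant priors. Barbier, Ko and Rahman \cite{BKR} proved this for $r=o(\sqrt{\ln n})$ and bounded centered priors, under hypotheses that include the presence of at most one phase transition, and conjectured it for all $r=o(n)$. Morsi and Rahman \cite{MR} proved the reduction to rank one for symmetric tensors of even order and fixed rank, under similar hypotheses. Chen, Handschy and Lerman \cite{CHL} studied the detection threshold of symmetric tensors with $o(n^{(p-2)/4})$ spikes. We know of no earlier proof of a formula for the mutual information, at order $p\ge3$ and arbitrary signal-to-noise ratio, with growing rank.

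Several of our tools are borrowed. Weak side information is the usual way to obtain overlap concentration \cite{Mon,Bar}, and monotonicity in a matrix-valued signal-to-noise ratio is central to \cite{Ree,CMX}. We use the transportation inequalities of Marton \cite{Mar} and Talagrand \cite{Tal}, and we bound the bias of a data-dependent statistic by a mutual information as in \cite{RZ}. The rank-one formula itself is taken from \cite{CMX}.

\section{Setting and results}

\subsection{Tensor estimation with growing rank}

Fix $p\ge2$ and dimensions $n_1,\dots,n_p$ with $n_a/n\to\alpha_a\in(0,\infty)$. For $a\le p$ and $k\le r=r_n$, let $X^a_k\in\R^{n_a}$ be independent vectors with i.i.d.\ entries of law $P_a$. The prior $P_a$ does not depend on $n$. It has mean $\mu_a$ and \emph{variance} $\rho_a\in(0,\infty)$. We observe
\begin{equation}\label{model}
Y=\sqrt{\frac{\lambda}{n^{p-1}}}\sum_{k=1}^r X^1_k\otimes\dots\otimes X^p_k+Z,
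\end{equation}
where $\lambda>0$ and $Z$ has i.i.d.\ $\mathcal N(0,1)$ entries. Throughout, $Z$ and its variants denote independent standard Gaussian arrays. Writing $X$ for the collection of all factors, we study
\[
i_{n,r}(\lambda)=\frac1{nr}I(X;Y).
\]
The model of \cite{BMM} is the case $r=1$. We write $x\cdot y$ for the entrywise inner product of two arrays and $|x|$ for the associated norm.

\subsection{Variational formulas for the mutual information}

Let $I_a(\gamma)=I(U;\sqrt\gamma\,U+Z)$ for a scalar $U\sim P_a$. For a polynomial $\xi$ on $\R^p$ with non-negative coefficients, define
\begin{equation}\label{formula}
\cI(\xi)=\inf_{m}\sup_{\gamma}\Big\{\frac{\xi(\rho)-\xi(m)}2+\sum_{a=1}^p\alpha_a\Big[I_a(\gamma_a)-\frac{\gamma_a}2(\rho_a-m_a)\Big]\Big\},
\end{equation}
where $\rho=(\rho_a)_a$, $m\in\prod_a[0,\rho_a]$ and $\gamma\in\R_+^p$.

\begin{theorem}[Rank-one formula below the critical rank]\label{main}
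Assume that all $\mu_a=0$ and that $1\le r_n=o(n^{p-1})$. Then for every $\lambda>0$,
\[
\lim_{n\to\infty}i_{n,r_n}(\lambda)=i(\lambda):=\cI(\xi),\qquad \xi(m)=\lambda\prod_{a=1}^p\alpha_am_a .
\]
Moreover, with $\Theta=\sum_kX_k^1\otimes\dots\otimes X_k^p$, we have $\E|\Theta-\E[\Theta|Y]|^2/(n^pr_n)\to2i'(\lambda)$ at every $\lambda$ where $i$ is differentiable, hence outside a countable set.
\end{theorem}

The next result shows that the condition on the rank cannot be weakened. For $p\ge3$ it also gives the exact limit at the critical scale when the signal is weak. Put $\bar\alpha=\prod_a\alpha_a$ and $\bar\rho=\prod_a\rho_a$.

\begin{proposition}[The critical rank]\label{critical}
Assume that the priors are centered and bounded. There is $\lambda_0>0$ such that for all $\lambda\in(0,\lambda_0]$ and $\kappa>0$ we have $i(\lambda)=\lambda\bar\alpha\bar\rho/2$, while $r_n\ge\kappa n^{p-1}$ implies
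\[
\limsup_{n\to\infty}i_{n,r_n}(\lambda)\le\frac{\bar\alpha}{2\kappa}\ln(1+\lambda\bar\rho\kappa)<i(\lambda).
\]
If $p\ge3$ and $r_n/n^{p-1}\to\kappa$, then $i_{n,r_n}(\lambda)\to\frac{\bar\alpha}{2\kappa}\ln(1+\lambda\bar\rho\kappa)$.
\end{proposition}

For arbitrary means and $1\le d\le p-1$, let
\[
\xi_d(m)=\lambda\bar\alpha\sum_{A\subset\{1,\dots,p\},\ |A|>d}\ \prod_{a\in A}m_a\prod_{b\notin A}\mu_b^2 .
\]

\begin{theorem}[Non-centered priors]\label{layers}
If $r_n/n^{d-1}\to\infty$ and $r_n/n^d\to0$ for some $1\le d\le p-1$, then $i_{n,r_n}(\lambda)\to\cI(\xi_d)$ for every $\lambda>0$.
\end{theorem}

For example, when $p=3$ and $1\ll r\ll n$, the polynomial is $\lambda\bar\alpha(m_1m_2m_3+\mu_3^2m_1m_2+\mu_2^2m_1m_3+\mu_1^2m_2m_3)$. When $n\ll r\ll n^2$, only its first term remains.

Finally, let $X\in\R^{n\times r}$ have i.i.d.\ entries with a centered law $P$ of finite variance $\rho_P$, and consider the symmetric model
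\begin{equation}\label{symm}
Y_{i_1\dots i_p}=\sqrt{\frac\lambda{n^{p-1}}}\sum_{k=1}^rX_{i_1k}\cdots X_{i_pk}+Z_{i_1\dots i_p},\qquad i_1<\dots<i_p .
\end{equation}

\begin{theorem}[Symmetric tensors]\label{symmetric}
In model \eqref{symm}, if $p\ge2$ and $r_n=o(n^{p-1})$, then $i_{n,r_n}(\lambda)-i_{n,1}(\lambda)\to0$ for every $\lambda>0$. In particular, for $p=2$ and $r_n=o(n)$,
\[
\lim_{n\to\infty}i_{n,r_n}(\lambda)=\inf_{m\in[0,\rho_P]}\Big\{\frac\lambda4(\rho_P-m)^2+I(U;\sqrt{\lambda m}\,U+Z)\Big\},\qquad U\sim P.
\]
If $P$ has a finite moment of order $2p$, the same holds when the entries with repeated indices are also observed, with noise variances bounded below.
\end{theorem}

This proves the conjecture of \cite{BKR}. It also removes the hypotheses on phase transitions and on the regularity of the prior from the main theorems of \cite{BKR,MR}. We do not determine the limit at $r\asymp n^{p-1}$ beyond Proposition~\ref{critical}, nor at the scales $r\asymp n^d$ for non-centered priors.

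\section{Proofs}

All three theorems follow from one reduction to rank one, which we prove for a model that mixes several orders.

\subsection{Reduction to rank one}

Let $V$ be the disjoint union of blocks $V_1,\dots,V_p$ of sizes $n_1,\dots,n_p$; a single block is allowed here. Let $X\in\R^{V\times r}$ have independent entries, with a \emph{centered} law $P_a$ of finite variance in the rows of $V_a$. We write $X_k$ for its $k$-th column, $X_{-k}$ for the other columns, and $X^a$ for its $a$-th block of rows.

For $\nu\in\mathbb N^p$, let $|\nu|=\sum_a\nu_a$ and let $\mathcal S_\nu$ be the family of sets $e\subset V$ with $|e\cap V_a|=\nu_a$ for all $a$. Fix $q\ge2$, finitely many multi-indices $\nu$ with $|\nu|\ge q$, and weights $\lambda_\nu\ge0$. For $u\in\R^V$, set
\[
T(u)=\Big(\sqrt{\lambda_\nu n^{1-|\nu|}}\prod_{i\in e}u_i\Big)_{\nu,\ e\in\mathcal S_\nu},\qquad S(X)=\sum_{k=1}^rT(X_k),\qquad J_r=I(X;S(X)+Z).
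\]

\begin{theorem}\label{reduction}
The ratio $J_r/r$ is non-increasing in $r$, and
\[
\Delta(\kappa):=\limsup_{n\to\infty}\ \max_{r\le\kappa n^{q-1}}\Big(\frac{J_1}n-\frac{J_r}{nr}\Big)\longrightarrow0\qquad\text{as }\kappa\to0 .
\]
If the priors are bounded, then $\Delta(\kappa)\le C\kappa^{1/24}$ for $\kappa\in(0,1/2]$.
\end{theorem}

Below, $n$ is large, and $C,c>0$ denote constants that depend only on the priors, the $\alpha_a$, and the multi-indices and weights. We write $\|w\|=(\E|w|^2)^{1/2}$. The entries of $T(X_k)$ are centered and uncorrelated, so $\|S(X)\|^2=r\|T(X_1)\|^2\le Cnr$. Also,
\begin{equation}\label{kernel}
T(u)\cdot T(v)=n\sum_\nu\lambda_\nu K_\nu(u,v),\qquad K_\nu(u,v)=n^{-|\nu|}\sum_{e\in\mathcal S_\nu}\prod_{i\in e}u_iv_i .
\end{equation}

\subsubsection{Preliminary inequalities}

We use the I-MMSE relation $\frac d{ds}I(w;\sqrt s\,w+Z)=\frac12\|w-\E[w|\sqrt s\,w+Z]\|^2$ of \cite{GSV}, also conditionally on other data. We also use the Gaussian capacity bound: for $w\in\R^N$,
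\begin{equation}\label{capacity}
I(w;w+Z)\le\frac N2\ln\Big(1+\frac{\|w-\E w\|^2}N\Big)\le\frac12\|w-\E w\|^2 .
\end{equation}

For a probability measure $\pi$, let
\[
F_\pi(w,z)=\ln\int e^{z\cdot(v-w)-|v-w|^2/2}\,\pi(dv).
\]
Given $(w^\circ,z^\circ)$, let $\bar v$ be the mean of the probability measure proportional to $e^{z^\circ\cdot(v-w^\circ)-|v-w^\circ|^2/2}\pi(dv)$. Jensen's inequality under this measure gives
\begin{equation}\label{jensen}
F_\pi(w,z)-F_\pi(w^\circ,z^\circ)\ge(z-z^\circ)\cdot\bar v+(w-w^\circ)\cdot\Big(\bar v-\frac{w+w^\circ}2\Big)-z\cdot w+z^\circ\cdot w^\circ .
\end{equation}
Suppose that $w^\circ\sim\pi$ and that $z^\circ$ is an independent standard Gaussian vector. Then $-\E F_\pi(w^\circ,z^\circ)=I(w^\circ;w^\circ+z^\circ)$ and $\bar v=\E[w^\circ|w^\circ+z^\circ]$, so $\|\bar v\|\le\|w^\circ\|$. For any other $w$ we have $I(w;w+Z)\le-\E F_\pi(w,Z)$, the difference being a relative entropy. Taking $z=z^\circ=Z$ in \eqref{jensen}, and then exchanging $w$ and $w^\circ$, yields
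\begin{equation}\label{cont}
|I(w;w+Z)-I(w^\circ;w^\circ+Z)|\le2\|w-w^\circ\|\max(\|w\|,\|w^\circ\|).
\end{equation}
Continuity estimates of this type appear in \cite{PW,RR}.

Let $X^B$ be obtained by clipping each entry of $X$ to $[-B,B]$ and recentering. Then
\[
\|S(X)-S(X^B)\|^2=r\|T(X_1)-T(X_1^B)\|^2\le\beta_B\,nr,
\]
where $\beta_B\to0$ as $B\to\infty$, uniformly in $n$ and $r$. By \eqref{cont}, this replacement changes $J_r/(nr)$ by at most $C\sqrt{\beta_B}$. It therefore suffices to prove Theorem~\ref{reduction} for bounded priors. \emph{Until the end of this subsection, all priors are supported in some $[-B,B]$.} In particular $|K_\nu|\le C$ on the box $[-B,B]^V$.

Let $U,U_1,\dots,U_m$ be independent copies of $X_1$, and let $u$ be a random point of the box, which may depend on $U_1,\dots,U_m$. The Donsker--Varadhan inequality, applied conditionally on $u$, gives for bounded $\phi$
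\begin{equation}\label{DV}
\E\sum_{l=1}^m\phi(u,U_l)\le I(u;U_1,\dots,U_m)+m\sup_{v\in[-B,B]^V}\ln\E e^{\phi(v,U)} .
\end{equation}

\begin{lemma}[Exponential moments]\label{moments}
Let $j=|\nu|$, let $v\in[-B,B]^V$ be fixed, and let $f=K_\nu(v,U)$. There are constants $c,C,\theta_0>0$, independent of $v$ and of the weights, such that for $\theta,\tau>0$ with $\theta\tau^{1-2/j}\le c$,
\begin{equation}\label{trunc}
\ln\E e^{\theta nf\one\{|f|\le\tau\}}\le C\theta^2n^{2-j}+C\theta ne^{-cn\tau^{2/j}},
\end{equation}
and for $|\theta|\le\theta_0$,
\begin{equation}\label{full}
\ln\E e^{\theta nf}\le\tfrac12\theta^2n^2\E f^2+C|\theta|^3n^{3-3j/2}\le C\theta^2n^{2-j}.
\end{equation}
\end{lemma}

\begin{proof}
For $s\ge2$, $|f|^s$ is convex in each of the independent centered variables $v_iU_i\in[-B^2,B^2]$. Hence $\E|f|^s$ can only increase when these are replaced by independent uniform signs times $B^2$. Bonami's inequality \cite[Theorem 9.21]{OD} states that the $L^s$ norm of a polynomial of degree $j$ in uniform signs is at most $(s-1)^{j/2}$ times its $L^2$ norm. Since $|\mathcal S_\nu|\le Cn^j$, we obtain $(\E|f|^s)^{1/s}\le(Cs/n)^{j/2}$. Thus $\zeta=n|f|^{2/j}$ satisfies $\E\zeta^m\le(Cm)^m$ for all integers $m\ge1$, and $\E e^{2c\zeta}\le C$ for some $c>0$.

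Note that $n|f|=n^{1-j/2}\zeta^{j/2}$, and that $\theta n|f|\le c\zeta$ on $\{|f|\le\tau\}$. As $\E f=0$ and $f$ is bounded,
\[
|\E f\one\{|f|\le\tau\}|\le C\,\PP(|f|>\tau)\le Ce^{-cn\tau^{2/j}}.
\]
Now \eqref{trunc} follows from $e^y\le1+y+y^2e^{|y|}$. If $\theta_0$ is small, then $|\theta nf|\le c\zeta$ everywhere for $|\theta|\le\theta_0$, again because $f$ is bounded. So \eqref{full} follows from $e^y\le1+y+y^2/2+|y|^3e^{|y|}$.
\end{proof}

\subsubsection{The interpolating model}

For $t\in[0,1]$ and $h\ge0$, consider the data
\[
D=\big(\sqrt t\,S(X)+Z,\ \sqrt h\,X+\widetilde Z\big),\qquad J_r(t,h)=I(X;D).
\]
Let $\Xh=\E[X|D]$, and let $x$ be a sample from the posterior, independent of $X$ given $D$. The triples $(X,x,D)$ and $(x,X,D)$ have the same law. In particular $x$ follows the prior. For $\epsilon\in(0,1]$, we write $\Eb$ for the expectation $\E$ further averaged over $(t,h)$ uniform in $[0,1]\times[0,\epsilon]$.

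\begin{lemma}[Sum rule]\label{sumrule}
We have
\[
\frac{J_1}n-\frac{J_r}{nr}\le C\epsilon+\frac1{2r}\sum_\nu\lambda_\nu\,\Eb\sum_{k\ne l}K_\nu(x_k,X_l).
\]
\end{lemma}

\begin{proof}
Write $T_k=T(X_k)$ and $\widehat T_k=\E[T_k|D]$. For $k\ne l$ we have $\E\, T_k\cdot T_l=0$, so
\[
\E(T_k-\widehat T_k)\cdot(T_l-\widehat T_l)=-\E\,\widehat T_k\cdot\widehat T_l=-\E\, T(x_k)\cdot T(X_l).
\]
Revealing $X_{-k}$ reduces the estimation of $T_k$ to the rank-one problem, so $\|T_k-\widehat T_k\|^2\ge2\partial_tJ_1(t,h)$. The I-MMSE relation therefore gives
\[
\partial_tJ_r(t,h)\ge r\,\partial_tJ_1(t,h)-\frac12\sum_{k\ne l}\E\, T(x_k)\cdot T(X_l).
\]
We integrate over $t$, using $J_r(0,h)=rJ_1(0,h)$. At $t=1$ we have $J_1(1,h)\ge J_1$, and $J_r(1,h)\le J_r+Cnrh$ by \eqref{capacity}. It remains to average over $h$ and use \eqref{kernel}.
\end{proof}

\subsubsection{Overlap concentration}

The overlap matrices are $Q^a=(x^a)^\top X^a/n\in\R^{r\times r}$. The following estimate is proved in Section~\ref{sec:conc}.

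\begin{proposition}[Concentration against families of small entropy]\label{conc}
Let $r\le n^{q-1}$ and $\eta,\epsilon\in(0,1]$. Let $\cM$ be a deterministic finite set of $r\times r$ matrices of operator norm at most $1$, with $\ln|\cM|\le\eta nr$. Then for every $a$,
\[
\Eb\max_{M\in\cM}M\cdot(Q^a-\E Q^a)\le Cr\eta^{1/16}\epsilon^{-1/2},
\]
where $\E Q^a$ is taken at fixed $(t,h)$.
\end{proposition}

The matrix $\E Q^a=\E(\Xh^a)^\top\Xh^a/n$ is positive semidefinite and is dominated by $\E(X^a)^\top X^a/n\preceq C\,\mathrm{Id}$. By exchangeability of the columns, its diagonal entries are equal, and its off-diagonal entries share a value $b$. For $r\ge2$, $rb$ is the difference of two of its eigenvalues, so $r|b|\le C$. If $M$ has zero diagonal and $\|M\|_\op\le1$, it follows that $M\cdot\E Q^a=b\,\one^\top M\one\le C$. Hence, when all the matrices in $\cM$ have zero diagonal,
\begin{equation}\label{offdiag}
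\Eb\max_{M\in\cM}M\cdot Q^a\le C+Cr\eta^{1/16}\epsilon^{-1/2}.
\end{equation}

\subsubsection{Matching bounds: proof of Theorem \ref{reduction}}

$\bullet$ \emph{Upper bound on $J_r$.} By the chain rule,
\begin{equation}\label{increment}
J_k-J_{k-1}=I\Big(X_k;\ T(X_k)+\sum_{l<k}T(X_l)+Z\Big),\qquad J_0=0 .
\end{equation}
Increasing $k$ adds independent noise to this channel, so the increments are non-increasing. Thus $J_r/r$ is non-increasing, and $J_r\le rJ_1$.

\medskip\noindent
$\bullet$ \emph{Lower bound on $J_r$.} Fix $\kappa\in(0,1/2]$ and $\epsilon\in(0,1]$. By monotonicity we may take $r=\lfloor\kappa n^{q-1}\rfloor$, which tends to infinity. We bound each term of the sum rule.

\medskip\noindent
\emph{Terms of order $|\nu|=2$.} These occur only if $q=2$, so $r\le\kappa n$. Here $K_\nu(x_k,X_l)$ either equals $Q^a_{kl}Q^b_{kl}$ with $a\ne b$, or is at most $(Q^a_{kl})^2/2$. It is thus enough to bound $|Q'|^2$, where $Q'$ is $Q^a$ with its diagonal set to zero.

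The unit ball of the zero-diagonal matrices for the operator norm has a $1/2$-net $\cM$ with $|\cM|\le5^{r^2}$. The supremum of a linear form over this ball is at most twice its maximum over $\cM$. Hence
\[
|Q'|^2=Q'\cdot Q^a\le2\|Q'\|_\op\max_{M\in\cM}M\cdot Q^a ,
\]
and the maximum is non-negative. An $n_a\times r$ matrix with independent, centered, bounded entries and $r\le n$ has operator norm at most $C\sqrt n$ with probability at least $1-2e^{-n}$ \cite[Theorem 4.4.5]{Ver}. This applies to $X^a$ and to $x^a$. So $\|Q'\|_\op\le2\|Q^a\|_\op\le C$ outside an event of probability at most $4e^{-n}$, on which $|Q'|^2\le Cr^2$. Using \eqref{offdiag} with $\eta=\kappa\ln5<1$, we get
\begin{equation}\label{order2}
\limsup_{n\to\infty}\frac1r\,\Eb\sum_{k\ne l}K_\nu(x_k,X_l)\le C\kappa^{1/16}\epsilon^{-1/2}.
\end{equation}

\medskip\noindent
\emph{Terms of order $j=|\nu|\ge3$: small values.} Write $f_{kl}=K_\nu(x_k,X_l)$ and $\theta=\kappa^{-1/2}$. Since $j>2$, we can fix $\tau\in(0,1]$, independent of $n$, with $\theta\tau^{1-2/j}\le c$ as in Lemma~\ref{moments}. By data processing, the independence of the columns, and \eqref{capacity},
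\[
I(x_k;X_{-k})\le I(x_k;D)=I(X_k;D)\le I(X_k;D|X_{-k})\le Cn .
\]
Apply \eqref{DV} with $u=x_k$, the columns of $X_{-k}$, and $\phi=\theta nK_\nu\one\{|K_\nu|\le\tau\}$. Using \eqref{trunc} and dividing by $\theta n$, we obtain
\begin{equation}\label{small}
\E\sum_{l\ne k}f_{kl}\one\{|f_{kl}|\le\tau\}\le\frac C\theta+\frac{C\theta r}{n^{j-1}}+Cre^{-cn\tau^{2/j}}\le C\sqrt\kappa+o(1),
\end{equation}
uniformly in $k,t,h$.

\medskip\noindent
\emph{Terms of order $j\ge3$: large values.} Expanding the powers and discarding the terms with repeated indices gives
\[
f_{kl}=\prod_a\frac{(Q^a_{kl})^{\nu_a}}{\nu_a!}+O(1/n).
\]
So, for large $n$, $|f_{kl}|>\tau$ implies $|Q^a_{kl}|>\tau/2$ for some $a$. Since $|f_{kl}|\le C$, it suffices to show that $\Eb|L|=o(r)$ for each $a$, where
\[
L=\{(k,l):\ k\ne l,\ |Q^a_{kl}|>\tau/2\}.
\]

Let $\Omega$ be the event that $|X^a_k\cdot X^a_l|\le n^{3/4}$ and $|x^a_k\cdot x^a_l|\le n^{3/4}$ for all $k\ne l$. By Hoeffding's inequality, $\PP(\Omega^c)\le4r^2e^{-c\sqrt n}$. Suppose that $\Omega$ holds and that $L$ contains $m$ pairs $(k,l)$ with the same $k$. Summing over these $l$ with suitable signs,
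\[
\Big(\frac{m\tau n}2\Big)^2\le|x^a_k|^2\,\Big|\sum_l\pm X_l^a\Big|^2\le Cn\,(mn+m^2n^{3/4}).
\]
For large $n$ this forces $m\le m_0:=\lceil C/\tau^2\rceil$. The same bound holds for pairs with the same $l$.

Let $\cM$ consist of the zero-diagonal matrices with entries in $\{0,\pm1/m_0\}$ and at most $m_0$ non-zero entries in each row and each column. These matrices have operator norm at most $1$ by Schur's test, and $|\cM|\le(2r+1)^{m_0r}$. On $\Omega$, the matrix with entries $\mathrm{sign}(Q^a_{kl})\one\{(k,l)\in L\}/m_0$ belongs to $\cM$. Since also $0\in\cM$, we have everywhere
\[
|L|\le\frac{2m_0}\tau\max_{M\in\cM}M\cdot Q^a+r^2\one_{\Omega^c}.
\]
Now \eqref{offdiag} applies with $\eta=m_0\ln(2r+1)/n\to0$, and gives $\Eb|L|=o(r)$.

\medskip
Inserting this, \eqref{order2} and \eqref{small} into the sum rule, we find
\[
\Delta(\kappa)\le C\big(\epsilon+\sqrt\kappa+\kappa^{1/16}\epsilon^{-1/2}\big).
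\]
The choice $\epsilon=\kappa^{1/24}$ concludes the proof. \qed

\subsubsection{Proof of Proposition \ref{conc}}\label{sec:conc}

The maximizing matrix is random, but its entropy is at most $\eta nr$. We first show that a random variable of such small entropy can be made independent of the signal and the noise at a small cost.

\begin{lemma}[Decoupling]\label{coupling}
Let $r\le n^{q-1}$, and let $\cZ$ be a standard Gaussian vector, of any dimension, independent of $X$. Let $M$ be a finite-valued random variable on the same space, with entropy $H(M)\le\eta nr$, where $\eta\in(0,1]$. On an extension of the space there is a copy $(X^\circ,\cZ^\circ)$ of $(X,\cZ)$, independent of $M$, such that
\[
\|X-X^\circ\|^2+\|S(X)-S(X^\circ)\|^2+\|\cZ-\cZ^\circ\|^2\le C\sqrt\eta\,nr .
\]
\end{lemma}

\begin{proof}
We use Marton's sequential coupling \cite{Mar}. List the entries of $X$ as $\chi_1,\chi_2,\dots$, one column after another. Generate $\chi_b^\circ$ from $(M,\chi_{\le b})$ and fresh randomness, using a maximal coupling between the law of $\chi_b$ given $(M,\chi_{<b})$ and its prior. Then $\chi^\circ_b$ follows that prior and is independent of $(M,\chi_{<b},\chi^\circ_{<b})$. Thus $X^\circ$ is a copy of $X$ independent of $M$.

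By Pinsker's inequality, $\PP(\chi_b\ne\chi_b^\circ)^2\le\frac12I(\chi_b;M|\chi_{<b})$. These informations sum to at most $H(M)$. By Cauchy--Schwarz, the expected number of entries where $X$ and $X^\circ$ differ is at most $C\sqrt\eta\,nr$. This bounds $\|X-X^\circ\|^2$. Each coordinate lies in at most $Cn^{|\nu|-1}$ sets of $\mathcal S_\nu$, so we also get
\[
\sum_k\|T(X_k)-T(X_k^\circ)\|^2\le C\sqrt\eta\,nr .
\]

For $l>k$, the column $X^\circ_l$ is independent of $X_k$. Since $T(X_k)$ and $T(X^\circ_l)$ are centered, expanding the square gives
\[
\|S(X)-S(X^\circ)\|^2=\sum_k\|T(X_k)-T(X^\circ_k)\|^2-2\sum_k\sum_{l<k}\E\, T(X_k)\cdot T(X_l^\circ).
\]
The columns $X^\circ_{<k}$ are generated from $(M,X_{<k})$ and independent randomness. Hence $I(X_k;X^\circ_{<k})\le I(X_k;M|X_{<k})$, and the sum of these terms over $k$ is at most $H(M)$. Apply \eqref{DV} and \eqref{full} with $\phi=-\theta nK_\nu$ and $\theta=\theta_0\sqrt\eta$. For each $\nu$ this gives
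\[
-n\sum_k\sum_{l<k}\E K_\nu(X_k,X_l^\circ)\le\frac{\eta nr}\theta+C\theta r^2n^{2-q}\le C\sqrt\eta\,nr .
\]
In view of \eqref{kernel}, this bounds $\|S(X)-S(X^\circ)\|^2$.

Finally, the law of $\cZ$ given $(M,X,X^\circ)$ is its law given $(M,X)$. Its expected relative entropy with respect to the standard Gaussian law is $I(\cZ;M|X)\le H(M)$. Talagrand's inequality \cite{Tal} bounds the squared quadratic Wasserstein distance to the standard Gaussian law by twice the relative entropy. Applied conditionally, it provides a standard Gaussian vector $\cZ^\circ$, independent of $(M,X,X^\circ)$, with $\|\cZ-\cZ^\circ\|^2\le2H(M)$.
\end{proof}

We now prove the proposition. Fix $t$, $h\le\epsilon$ and $a$, and let $\delta=\eta^{1/8}$. Introduce the extra observation $Y'=\sqrt\delta\,X+Z'$, and set
\[
\mathcal E(t,h)=\frac{\|X-\Xh\|^2}{nr},\qquad\omega=\mathcal E(t,h)-\mathcal E(t,h+\delta)=\frac{\|\E[X|D,Y']-\Xh\|^2}{nr}.
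\]
The last equality holds because two Gaussian channels of strengths $h$ and $\delta$ are equivalent to one of strength $h+\delta$. The function $\mathcal E$ is bounded and non-increasing in $h$. Therefore
\begin{equation}\label{omega}
0\le\omega\le C,\qquad\int_0^\epsilon\omega\,dh\le\int_0^\delta\mathcal E(t,h)\,dh\le C\delta .
\end{equation}
Let $G=\E[Q^a|D]=(\Xh^a)^\top\Xh^a/n$. We treat $Q^a-G$ and $G-\E G$ separately. Ties between maximizers are broken by a fixed rule.

\medskip\noindent
$\bullet$ \emph{Fluctuations under the posterior.} Let $M\in\cM$ maximize $M\cdot(Q^a-G)$. The noise $Z'$ is independent of $(X,x,D,M)$, and $x$ is independent of $(X,Y')$ given $D$. The I-MMSE relation and the chain rule give
\[
\frac\delta2\|X-\E[X|D,x,M]\|^2\ge I(X;Y'|D,x,M)\ge I(X;Y'|D)-H(M)\ge\frac\delta2nr\,\mathcal E(t,h+\delta)-\eta nr .
\]
By Pythagoras' theorem,
\[
\|\E[X|D,x,M]-\Xh\|^2\le nr(\omega+2\eta/\delta).
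\]
The same argument with $x$ and $X$ exchanged, followed by conditioning on $(D,M)$ only, gives the same bound for $\|\E[x|D,M]-\Xh\|^2$. Now
\[
nM\cdot(Q^a-G)=(x^aM)\cdot(X^a-\Xh^a)+(x^a-\Xh^a)\cdot(\Xh^aM^\top).
\]
Condition on $(D,x,M)$ in the first term and on $(D,M)$ in the second. Since $|x^aM|$ and $|\Xh^aM^\top|$ are at most $C\sqrt{nr}$, Cauchy--Schwarz yields
\begin{equation}\label{thermal}
\E\max_{M\in\cM}M\cdot(Q^a-G)\le Cr\sqrt{\omega+\eta/\delta}.
\end{equation}

\medskip\noindent
$\bullet$ \emph{Fluctuations of the data.} Now let $M$ be the symmetric part of the maximizer of $M\cdot(G-\E G)$ over $\cM$. It achieves the same value, it is a function of $D$, and $H(M)\le\eta nr$. Put
\[
R=\frac{\mathrm{Id}-M}2,\qquad\Sigma=\frac1n\E\big[(X^a-\Xh^a)^\top(X^a-\Xh^a)\,\big|\,D\big].
\]
Then $0\preceq R\preceq\mathrm{Id}$ and $G=\E[(X^a)^\top X^a|D]/n-\Sigma$. Hence
\begin{equation}\label{split}
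\E\, M\cdot(G-\E G)=\frac1n\E\, M\cdot\big((X^a)^\top X^a-\E(X^a)^\top X^a\big)+2\,\E\, R\cdot(\Sigma-\E\Sigma).
\end{equation}
Apply Lemma~\ref{coupling} to $M$, $X$ and $\cZ=(Z,\widetilde Z,Z'')$, where $Z''\in\R^{n_a\times r}$ is fresh noise. Since $X^\circ$ is independent of $M$, we may replace $\E(X^a)^\top X^a$ by $(X^{\circ a})^\top X^{\circ a}$ in the first term of \eqref{split}. That term is therefore at most $\|X-X^\circ\|(\|X\|+\|X^\circ\|)/n\le Cr\eta^{1/4}$.

For the second term, consider the observation $Y^R=\sqrt\delta\,X^aR^{1/2}+Z''$, whose channel is chosen after seeing $D$. For a \emph{deterministic} matrix $0\preceq R_0\preceq\mathrm{Id}$, define $Y^{R_0}$ in the same way. The I-MMSE relation gives
\begin{equation}\label{frozen}
\varphi(R_0):=I(X;Y^{R_0}|D)\le\frac{\delta n}2R_0\cdot\E\Sigma .
\end{equation}
On the other hand, for $s\le\delta$ the observation $\sqrt s\,X^aR^{1/2}+Z''$ can be simulated from $(D,Y')$ and independent noise, because $sR\preceq\delta\,\mathrm{Id}$. The I-MMSE relation and Pythagoras' theorem therefore give
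\begin{equation}\label{adaptive}
I(X;Y^R|D)\ge\frac\delta2\big\|(X^a-\E[X^a|D,Y'])R^{1/2}\big\|^2\ge\frac{\delta n}2\big(\E\, R\cdot\Sigma-r\omega\big).
\end{equation}

It remains to compare the adaptive channel with the deterministic ones. Let
\[
W_{R_0}(X)=\big(\sqrt t\,S(X),\ \sqrt h\,X,\ \sqrt\delta\,X^aR_0^{1/2}\big),
\]
let $\pi_{R_0}$ be its law, and put $w=W_R(X)$ and $w^\circ=W_R(X^\circ)$. Given $X$, the density of $(D,Y^R)$ at a point $(y_1,y_2)$ is the standard Gaussian density evaluated at $(y_1,y_2)-W_{R(y_1)}(X)$. Consequently,
\[
-\E F_{\pi_R}(w,\cZ)=I(X;D)+I(X;Y^R|D).
\]
Since $(X^\circ,\cZ^\circ)$ is independent of $R$, we also have
\[
-\E F_{\pi_R}(w^\circ,\cZ^\circ)=I(X;D)+\E\varphi(R).
\]
We apply \eqref{jensen} to these two quantities. We have $\E\,\cZ^\circ\cdot w^\circ=0$. We also have $\E\,\cZ\cdot w=0$, because only the third block of $w$ involves $R$, and $Z''$ is independent of $(X,R)$. The norms $\|\bar v\|$, $\|w\|$ and $\|w^\circ\|$ are at most $C\sqrt{nr}$. By Lemma~\ref{coupling}, $\|w-w^\circ\|+\|\cZ-\cZ^\circ\|\le C\eta^{1/4}\sqrt{nr}$. Thus
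\[
I(X;Y^R|D)\le\E\varphi(R)+C\eta^{1/4}nr .
\]
With \eqref{frozen} and \eqref{adaptive}, this gives $\E\, R\cdot(\Sigma-\E\Sigma)\le r\omega+Cr\eta^{1/4}/\delta$. Returning to \eqref{split},
\begin{equation}\label{quenched}
\E\max_{M\in\cM}M\cdot(G-\E G)\le Cr\big(\omega+\eta^{1/4}/\delta\big).
\end{equation}

Since $\delta=\eta^{1/8}$ and $\omega\le C$, the sum of \eqref{thermal} and \eqref{quenched} is at most $Cr(\sqrt\omega+\eta^{1/8})$. By \eqref{omega}, the average of $\sqrt\omega$ over $h\in[0,\epsilon]$ is at most $C\sqrt{\delta/\epsilon}=C\eta^{1/16}\epsilon^{-1/2}$. As $\E G=\E Q^a$, the proposition follows. \qed

\subsection{Centered priors: proofs of Theorems \ref{main} and \ref{symmetric}}

Model \eqref{model} with centered priors corresponds to the single multi-index $\nu=(1,\dots,1)$, with weight $\lambda$ and $q=p$. Theorem~\ref{reduction} gives $i_{n,r_n}-i_{n,1}\to0$, and Lemma~\ref{rankone} in the appendix gives $i_{n,1}\to i$. By the I-MMSE relation, $i_{n,r_n}$ is concave in $\lambda$, and its derivative is half the normalized MMSE in the statement. Derivatives of converging concave functions converge wherever the limit is differentiable. This proves Theorem~\ref{main}.

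Model \eqref{symm} corresponds to one block and $|\nu|=q=p$, so Theorem~\ref{reduction} applies again. For $p=2$, the displayed limit is the rank-one formula of \cite{XXT}, proved for all priors with finite second moment in \cite[Theorem 1]{LM}. There are $O(n^{p-1})$ entries with repeated indices. If $P$ has a finite moment of order $2p$, the signal in each has variance $O(r/n^{p-1})$. By \eqref{capacity}, they add only $O(r)$ to the mutual information. This proves Theorem~\ref{symmetric}. \qed

\subsection{Removing the lower layers: proof of Theorem \ref{layers}}

Write $X^a_k=\widetilde X^a_k+\mu_a\one$. For non-empty $A\subset\{1,\dots,p\}$, set
\[
\lambda_A=\lambda\prod_{b\notin A}\alpha_b\mu_b^2,\qquad S_A=\sqrt{\lambda_An^{1-|A|}}\sum_{k=1}^r\bigotimes_{a\in A}\widetilde X^a_k .
\]
Let $\iota_A$ be the isometry that tensors with $\pm\one/\sqrt{n_b}$ in each mode $b\notin A$, the sign being that of $\mu_b$ (either sign if $\mu_b=0$). Expanding the products, the signal in \eqref{model} minus its mean equals $\sum_Ac_{A,n}\,\iota_AS_A$, with constants $c_{A,n}\to1$.

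Let $\Pi_A$ be the orthogonal projection onto $\bigotimes_{a\in A}\one^\perp$. The entries of $S_A$ are uncorrelated with equal variances, and $\|S_A\|^2\le Cnr$. The kernel of $\Pi_A$ accounts for a fraction $O(1/n)$ of the dimensions, so $\|S_A-\Pi_AS_A\|^2\le Cr$. The maps $\iota_A\Pi_A$ have mutually orthogonal ranges. Using \eqref{cont} in the first and last steps, we obtain
\begin{align*}
I(X;Y)&=I\Big(X;\sum_A\iota_A\Pi_AS_A+Z\Big)+o(nr)\\
&=I\big(X;(\Pi_AS_A+Z_A)_A\big)+o(nr)=I\big(X;(S_A+Z_A)_A\big)+o(nr).
\end{align*}

The layers $S_A+Z_A$ are independent given $X$. Deleting one of them therefore lowers the mutual information by at most $I(X;S_A+Z_A)$. By \eqref{capacity}, this is at most
\[
Cnr\,\frac{\ln(1+Cy)}y,\qquad y=\frac r{n^{|A|-1}} .
\]
If $|A|\le d$, then $y\to\infty$ and the bound is $o(nr)$. The layers with $|A|>d$ form an instance of the general model, with centered priors and $q=d+1$. Since $r=o(n^d)$, Theorem~\ref{reduction} reduces it to rank one. By Lemma~\ref{rankone}, the limit is $\cI(\xi)$ with $\xi(m)=\sum_{|A|>d}\lambda_A\prod_{a\in A}\alpha_am_a=\xi_d(m)$. \qed

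\subsection{The critical rank: proof of Proposition \ref{critical}}

Use the notation of the general model with $\nu=(1,\dots,1)$. Let $N=\prod_an_a$ and $s=\lambda\bar\rho n^{1-p}$. The $N$ entries of $T(X_k)$ are centered and uncorrelated, with variance $s$. We claim that for $\lambda\le\lambda_0:=\theta_0$,
\begin{equation}\label{sandwich}
\frac N2\sum_{k=1}^r\frac s{1+ks}-Cr^2n^{3-3p/2}\le J_r\le\frac N2\ln(1+rs).
\end{equation}
The upper bound is \eqref{capacity}.

For the lower bound, we decode one component while treating the others as Gaussian noise, in the spirit of \cite{Lap}. Let $Y_k=\sum_{l\le k}T(X_l)+Z$, $\theta=1/(1+ks)$, and
\[
g(u,y)=\theta\,T(u)\cdot y-\frac\theta2|T(u)|^2 .
\]
Then $\E g(X_k,Y_k)=\theta Ns/2$. For fixed $u$ in the support of the prior, $\E(T(u)\cdot T(X_l))^2=s|T(u)|^2$. Hence \eqref{full} gives
\[
\ln\E e^{g(u,Y_k)}\le\frac{\theta^2-\theta+k\theta^2s}2|T(u)|^2+Ckn^{3-3p/2}=Ckn^{3-3p/2}.
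\]
By the Donsker--Varadhan inequality, $I(X_k;Y_k)\ge\theta Ns/2-Ckn^{3-3p/2}$. Summing over $k$ with \eqref{increment} proves \eqref{sandwich}.

Taking $r=1$ in \eqref{sandwich} shows that $i(\lambda)=\lambda\bar\alpha\bar\rho/2$. Since $\ln(1+y)/y$ is decreasing and smaller than $1$, the upper bound gives the two displayed inequalities of the proposition. If $r/n^{p-1}\to\kappa$, the sum in \eqref{sandwich} is a Riemann sum converging to $\ln(1+\lambda\bar\rho\kappa)$, and $N/(nr)\to\bar\alpha/\kappa$. The error term divided by $nr$ is $O(n^{1-p/2})$, which vanishes for $p\ge3$. \qed

\section*{Appendix: the rank-one formula}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

The following lemma is a special case of known results \cite{CMX,RR}. We include the translation into our notation.

\begin{lemma}\label{rankone}
Consider the general model with centered priors of finite variance. Suppose that its multi-indices are indicators of sets $A\subset\{1,\dots,p\}$, with weights $\lambda_A$. Then $J_1/n\to\cI(\xi)$, where $\xi(m)=\sum_A\lambda_A\prod_{a\in A}\alpha_am_a$.
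\end{lemma}

\begin{proof}
We use \cite[Theorem 1.1]{CMX}, which reads as follows. Let $\mathsf X\in\R^{N\times K}$ be random with $|\mathsf X|^2\le NK$, and fix $\mathsf A\in\R^{K^p\times L}$. One observes $\sqrt{2t/N^{p-1}}\,\mathsf X^{\otimes p}\mathsf A+Z$ and $\mathsf X\sqrt{2h}+\widetilde Z$, where $h\succeq0$ is a $K\times K$ matrix. Let $NF_N(t,h)$ be the logarithm of the likelihood ratio of these data against pure noise. Assume that $\E F_N(0,\cdot)$ converges pointwise to a $C^1$ function $\psi$, and that $\E\sup|F_N-\E F_N|^2\to0$ on every compact set. Then
\begin{equation}\label{hopf}
\lim_{N\to\infty}\E F_N(t,0)=\sup_{h''\succeq0}\inf_{h'\succeq0}\big\{\psi(h')-h'\cdot h''+t\,(\mathsf A\mathsf A^\top)\cdot(h'')^{\otimes p}\big\}.
\end{equation}

\emph{Bounded priors.} Rescaling the priors and the weights, we may assume that the priors are supported in $[-1,1]$. Add a block $V_0$ of $n$ coordinates equal to $1$. Let $N=n+\sum_an_a$, $\beta=\lim N/n$ and $K=p+1$. For $0\le a\le p$, column $a$ of $\mathsf X$ equals the signal on $V_a$ and vanishes elsewhere. For each set $A$, give $\mathsf A$ a column with a single non-zero entry $\sqrt{\lambda_A\beta^{p-1}}$, at the index $(b_1,\dots,b_p)$ with $b_a=a$ for $a\in A$ and $b_a=0$ otherwise.

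At $t=1/2$ and $h=0$, each entry of layer $A$ is then observed $n^{p-|A|}$ times. This is equivalent to our model, up to factors $1+o(1)$ in the weights, which are negligible by \eqref{cont}. Therefore $J_1/n=\xi(\rho)/2-\beta\,\E F_N(1/2,0)+o(1)$. Each row of $\mathsf X$ has at most one non-zero entry, so
\[
\beta\psi(h)=h_{00}+\sum_{a=1}^p\alpha_a\big(\rho_ah_{aa}-I_a(2h_{aa})\big),
\]
which is $C^1$.

We check the concentration hypothesis. Changing one row of $\mathsf X$ changes $F_N$ by $O(1/N)$. The Efron--Stein and Gaussian Poincar\'e inequalities thus give $\mathrm{Var}\,F_N=O(1/N)$, locally uniformly in $(t,h)$. On compact sets, $F_N$ is Lipschitz in $(\sqrt t,\sqrt h)$, with a random constant whose second moment is bounded. Indeed, the noise terms are multi-affine in the signal, so their suprema are maxima of at most $2^N$ centered Gaussian variables of variance $O(N)$. A finite net then gives uniform concentration.

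In \eqref{hopf}, both $\psi$ and the last term depend only on diagonal entries. Replacing $h''$ by its diagonal cannot decrease the infimum, so $h'$ and $h''$ may be taken diagonal. Write $h'_{aa}=\gamma_a/2$ and $h''_{aa}=\alpha_am_a/\beta$, with $\alpha_0=1$. The infimum is $-\infty$ unless $m_0\le1$ and $m_a\le\rho_a$ for all $a\ge1$, and the choice $m_0=1$ is optimal. Hence
\[
\beta\lim_{N\to\infty}\E F_N(1/2,0)=\sup_m\inf_\gamma\Big\{\frac{\xi(m)}2+\sum_{a=1}^p\alpha_a\Big[\frac{\gamma_a}2(\rho_a-m_a)-I_a(\gamma_a)\Big]\Big\},
\]
which proves the lemma for bounded priors.

\emph{Finite variance.} We saw after \eqref{cont} that clipping and recentering changes $J_1/n$ by a quantity that tends to zero as $B\to\infty$, uniformly in $n$. It remains to show that \eqref{formula} is continuous under this approximation.

Choose $\Gamma>0$ with $\partial_a\xi\le\alpha_a\Gamma$ on $\prod_b[0,\rho_b+1]$ for all $a$. We claim that restricting $\gamma$ to $[0,\Gamma]^p$ does not change \eqref{formula}. Let $m_a^*=\rho_a-2I_a'(\Gamma)\in[0,\rho_a]$. By concavity of $I_a$, the restricted and unrestricted suprema over $\gamma_a$ agree when $m_a\le m_a^*$. When $m_a\ge m_a^*$, the restricted supremum is attained at $\gamma_a=\Gamma$, so the restricted objective is non-decreasing in $m_a$. Its infimum is thus attained where the two objectives agree. Since it is everywhere at most the unrestricted objective, the claim follows.

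The same $\Gamma$ works for the clipped priors. As $B\to\infty$, their variances converge to $\rho_a$, and their functions $I_a$ converge uniformly on $[0,\Gamma]$ by \eqref{cont}. The restricted formula therefore converges, which ends the proof.
\end{proof}

\end{document}
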